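\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A complete classification of geodesic-preserving maps of quasihyperbolic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all bijections between proper subdomains of $\rn$, $n\ge2$, that carry quasihyperbolic geodesics onto quasihyperbolic geodesics. The geodesics are regarded as point sets, the map is not assumed continuous, and the boundaries are arbitrary. Every such map is a quasihyperbolic isometry, with one family of exceptions: the radial power maps of a punctured space. Thus the classification of isometries, due to Pandey in the plane and to Richard in higher dimensions, survives when no information on distances is given. In particular, the geodesics determine the domain up to similarity, and a geodesic-preserving bijection of a bounded domain is a similarity.
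\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Background and main result}
Let $\Omega\subsetneq\rn$, $n\ge2$, be a domain, and let $\delta_\Omega$ be the Euclidean distance to $\partial\Omega$. The length metric $k_\Omega$ generated by $|dx|/\delta_\Omega$ is the \emph{quasihyperbolic metric} of Gehring and Palka \cite{GP76}. It is complete and proper. Any two points are joined by a \emph{geodesic}, that is, by a compact arc of least quasihyperbolic length. A curve is a \emph{local geodesic} if its sufficiently short subcurves are geodesics.

Pandey \cite{Pan26} recently found all surjective quasihyperbolic isometries between planar domains. The case $n\ge3$ had been settled by Richard \cite{R19}. An isometry carries geodesics onto geodesics, and in this paper we assume nothing else about the map. One new family then appears.

\begin{example}\label{ex:radial}
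In the coordinates $x=e^s\omega$, the quasihyperbolic metric of $\rn\setminus\{0\}$ is the product metric of $\R\times S^{n-1}$. Along a geodesic, $s$ is an affine function of arclength and $\omega$ runs through a shortest great-circle arc at constant speed. For $\alpha\ne0$, the map $x\mapsto|x|^{\alpha-1}x$ reads $(s,\omega)\mapsto(\alpha s,\omega)$, so it preserves geodesics. It is conformal, or an isometry, only when $\alpha=\pm1$.
\end{example}

For $\sigma\in\R\setminus\{0\}$ and $0<\kappa\le2\pi$, let $D_{\sigma,\kappa}\subset\C$ be the image of the strip $\{s+it:0<t-\sigma s<\kappa\}$ under $\exp$. On this logarithmic spiral sector, $\log$ denotes the branch with values in the strip.

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $\Omega,\Omega'\subsetneq\rn$ be domains, and let $f:\Omega\to\Omega'$ be a bijection that maps every geodesic onto a geodesic. Up to pre- and postcomposition with Euclidean similarities, $f$ is one of the following maps.
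\begin{enumerate}
\item \textbf{Identity.} $f(x)=x$, and $\Omega$ is arbitrary.
\item \textbf{Inversion.} $f(x)=x/|x|^2$, and $t\Omega=\Omega$ for all $t>0$.
\item \textbf{Spiral-sector map.} $n=2$, $\Omega=D_{\sigma,\kappa}$, and
$f(z)=\exp\bigl(\frac{-1+i\sigma}{1+i\sigma}\log z\bigr)$.
\item \textbf{Radial power map.} $\Omega=\rn\setminus\{0\}$, and $f(x)=|x|^{\alpha-1}x$ with $\alpha\in\R\setminus\{0,1,-1\}$.
\end{enumerate}
Conversely, all these maps carry geodesics onto geodesics. In particular, $f$ is a quasihyperbolic isometry unless $\Omega$ is the complement of a point.
\end{theorem}

For homeomorphisms we can also dispense with the minimality of the image curves.

\begin{theorem}\label{thm:local}
Let $n\ge2$, and let $f:\Omega\to\Omega'$ be a homeomorphism of proper subdomains of $\rn$ that maps every geodesic to a local geodesic. If $f$ is not a quasihyperbolic isometry, then, up to pre- and postcomposition with similarities, $\Omega=\Omega'=\rn\setminus\{0\}$ and
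\[
f(x)=|x|^{\alpha-1}x\quad(n\ge3),\qquad f(z)=|z|^{\alpha-1+i\beta}z\quad(n=2),
\]
for some real $\alpha\ne0$ and $\beta$.
\end{theorem}

\subsection{Known results}
Martin and Osgood \cite{MO86} showed that quasihyperbolic isometries are conformal. H\"ast\"o \cite{H07} proved that they are similarities on planar $C^3$ domains other than half-planes. The complete answer is the following; see \cite[Theorem~1.2, Theorem~A and their corollaries]{Pan26} and \cite[Theorems~7.1.5 and~7.1.6]{R19}.

\begin{Thm}[Pandey for $n=2$, Richard for $n\ge3$]\label{Thm:A}
Up to pre- and postcomposition with similarities, the surjective quasihyperbolic isometries between proper subdomains of $\rn$ are exactly the maps \textup{(1)--(3)} of Theorem~\ref{thm:main}. In each case the image is similar to the domain.
\end{Thm}

Conformality is the starting point of these works, and Example~\ref{ex:radial} shows that it does not follow from our hypothesis. We use Theorem~\ref{Thm:A} only at the very end, once $f$ is known to be an isometry.

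Geodesic-preserving maps of \emph{smooth} metrics have been studied since Beltrami, Dini and Levi-Civita. For bijections of homogeneous geometries see \cite{Jef00,DLN25}, and for the differentiability of projective homeomorphisms of smooth connections see \cite{Bri65}. From this theory we borrow the tensor $L$ of Section~\ref{sec:identity}, Sinjukov's equation for it \cite{Sin79}, and Dini's separating coordinates in the plane. We also borrow the first integrals of Matveev and Topalov \cite{MT98} and Matveev's global ordering of the eigenvalues of $L$ \cite{Mat05}. Completeness has been used to obtain rigidity in, for instance, \cite{Mat07,KM09}.

These results do not apply directly here. The density $1/\delta_\Omega$ is only locally Lipschitz, its nondifferentiability set can be dense, and geodesics can branch. We therefore prove what we need in this setting. We know of no earlier study of geodesic-preserving maps for the quasihyperbolic metric.

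\subsection{Consequences of the main result}

\begin{corollary}\label{cor:domain}
Let $f:\Omega\to\Omega'$ be as in Theorem~\ref{thm:main}. Then $\Omega'$ is similar to $\Omega$. If $\sup\delta_\Omega<\infty$, and in particular if $\Omega$ is bounded, then $f$ is the restriction of a similarity.
\end{corollary}

We say that $y$ is \emph{between} $x$ and $z$ if $k_\Omega(x,y)+k_\Omega(y,z)=k_\Omega(x,z)$.

\begin{corollary}\label{cor:metric}
Let $f:\Omega\to\Omega'$ be a bijection of proper subdomains of $\rn$, $n\ge2$.
\begin{enumerate}
\item If $f$ and $f^{-1}$ preserve betweenness, then $f$ is one of the maps in Theorem~\ref{thm:main}.
\item If, for all $x,y,z\in\Omega$,
\[
k_\Omega(x,y)<k_\Omega(x,z)\iff k_{\Omega'}(f(x),f(y))<k_{\Omega'}(f(x),f(z)),
\]
then $f$ is an isometry. In particular, no bijection multiplies all quasihyperbolic distances by a constant other than $1$.
\end{enumerate}
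\end{corollary}

\subsection{Idea of the proof and organisation of the paper}
In Section~\ref{sec:geodesics} we describe local geodesics by a differential inclusion and prove that $f$ is continuous. The inclusion shows that two geodesics that are tangent at a point can be cut and rejoined there. Consequently $f$ preserves tangency and acts on directions. In Section~\ref{sec:regularity} we deduce from this that $f$ is a $C^1$ diffeomorphism of class $W^{2,2}_{\rm loc}$.

In Section~\ref{sec:identity} we measure the failure of conformality by a trace-free matrix field $T$, which turns out to be a conformal Killing tensor. It is holomorphic if $n=2$ and polynomial if $n\ge3$, however rough the boundary is.

Section~\ref{sec:classification} contains the classification. If $T\equiv0$, then $f$ is an isometry. If $T\not\equiv0$ and $n=2$, completeness of the two metrics produces a nonconstant entire function with values in $\Omega$, and Picard's theorem applies. If $T\not\equiv0$ and $n\ge3$, completeness forces $T$ to be a homogeneous quadratic and $\partial\Omega$ to be an affine subspace, which must then be a point. The corollaries are proved in Section~\ref{sec:consequences}.

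We write $\delta=\delta_\Omega$, $\tilde\delta=\delta_{\Omega'}$, $h=\log\delta$, and $[v]=v/|v|$. Balls $B(x,r)$ are Euclidean. Constants in local estimates are uniform on compact subsets.

\section{The geodesic equation}\label{sec:geodesics}

For $x\in\Omega$, put
\[
\A(x)=\conv\{(x-\xi)/\delta(x)^2:\ \xi\in\partial\Omega,\ |x-\xi|=\delta(x)\}.
\]
This set is compact and convex, depends upper semicontinuously on $x$, and lies in $\overline B(0,1/\delta(x))$. It is a single point, namely $\nabla h(x)$, exactly when $h$ is differentiable at $x$. This happens at every interior point of a segment from a point of $\Omega$ to a nearest boundary point; see \cite[Section~2]{Pan26}. Averaging the inequalities $\delta(y)^2\le|y-\xi|^2$ gives
\begin{equation}\label{eq:semiconcave}
\delta(y)^2\le\delta(x)^2+2\delta(x)^2\,a\cdot(y-x)+|y-x|^2\qquad(a\in\A(x)).
\end{equation}
Hence, along a Lipschitz curve $\gamma$, for a.e.\ $t$ we have
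\begin{equation}\label{eq:chain}
(h\circ\gamma)'(t)=a\cdot\gamma'(t)\quad\text{for every }a\in\A(\gamma(t)).
\end{equation}

A \emph{trajectory} is a $C^{1,1}$ curve in $\Omega$ with $|\gamma'|=1$ such that
\begin{equation}\label{eq:geodesic}
\gamma''=-a+(a\cdot\gamma')\gamma'\quad\text{a.e.},\qquad a(t)\in\A(\gamma(t)),
\end{equation}
for some measurable $a$. Its curvature is at most $1/\delta$. \emph{Two trajectories that meet with the same velocity concatenate to a trajectory.}

Let $h_\varepsilon$ be the mollifications of $h$. Up to parametrization, the geodesics of the smooth metric $e^{-2h_\varepsilon}|dx|^2$ solve the equation in \eqref{eq:geodesic} with $a=\nabla h_\varepsilon(\gamma)$. Consider a sequence of trajectories, or of such smooth geodesics with $\varepsilon\to0$, of bounded length and in a compact set. A subsequence converges in $C^1$ to a curve $\gamma$, and the corresponding functions $a_j$ converge weak$^*$ to some $a$. By upper semicontinuity, the distance from $a_j(t)$ to the convex set $\A(\gamma(t))$ tends to $0$. Mazur's lemma then gives $a(t)\in\A(\gamma(t))$ a.e., so \emph{the limit is a trajectory}.

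The next lemma is essentially known \cite{Mar85,Vai09,IP26}. We include a short proof of the form we need. A ball $B(x_0,r)$ is \emph{small} if $r\le c_0\delta(x_0)$, where $c_0$ is an absolute constant fixed in the proof.

\begin{lemma}\label{lem:geodesics}
Let $B=B(x_0,r)$ be a small ball.
\begin{enumerate}
\item For every $x\in\Omega$ and unit vector $v$, there is a trajectory defined for $|t|\le\delta(x)/4$ with $\gamma(0)=x$ and $\gamma'(0)=v$.
\item Any two points of $B$ are joined by a trajectory in $B$.
\item A trajectory in $B$ is the unique geodesic between its endpoints.
\end{enumerate}
Consequently, the local geodesics are exactly the reparametrized trajectories.
\end{lemma}

\begin{proof}
Part (1) follows by passing to the limit in the smooth initial value problems.

Normalize $\delta(x_0)=1$. A unit-speed curve in $B(x_0,1/6)$ with curvature at most $3$ satisfies $(|\gamma-x_0|^2)''\ge1$. If its endpoints lie in $B$, it therefore lies in $B$ and has length at most $3r$. For small $c_0$ and $\varepsilon$, this applies to the minimizing geodesics of $e^{-2h_\varepsilon}|dx|^2$ between points of $B$. Passing to the limit gives (2).

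For (3), let $\gamma$ be a trajectory in $B$. Its quasihyperbolic length $\ell$ is at most $4r$. Let $\sigma$ have the same endpoints and quasihyperbolic length at most $\ell$, so that $\sigma$ lies in $B(x_0,1/6)$. Parametrize both curves on $[0,1]$ with constant quasihyperbolic speed, and put
\[
\rho=\delta^2,\qquad p=\dot\gamma/\rho(\gamma),\qquad\eta=\sigma-\gamma.
\]
Then $|p|^2\rho(\gamma)=\ell^2$, and \eqref{eq:chain} and \eqref{eq:geodesic} give $\dot p=-\ell^2a$. With $d=\rho(\sigma)-\rho(\gamma)$, we have the identity
\[
\frac{|\dot\sigma|^2}{\rho(\sigma)}-\frac{|\dot\gamma|^2}{\rho(\gamma)}
=2p\cdot\dot\eta-|p|^2d+\frac{|\dot\eta-dp|^2}{\rho(\sigma)}.
\]
By \eqref{eq:semiconcave}, $|p|^2d\le2\ell^2a\cdot\eta+|p|^2|\eta|^2$. Also $\int2p\cdot\dot\eta=2\ell^2\int a\cdot\eta$, $|d|\le C|\eta|$ and $|p|\le C\ell$. Integration yields
\[
0\ge c\int_0^1|\dot\eta|^2-C\ell^2\int_0^1|\eta|^2
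\]
with absolute constants. For small $c_0$, Poincar\'e's inequality gives $\eta=0$.
\end{proof}

By uniqueness and compactness, the geodesic between distinct points $x,y$ of a small ball depends continuously on $(x,y)$ in the $C^1$ topology. By the curvature bound, its unit tangents are within $C|y-x|$ of $[y-x]$. Its constant-speed Euclidean parametrization is within $C|y-x|^2$ of $t\mapsto x+t(y-x)$.

\begin{lemma}\label{lem:continuity}
A bijection $f:\Omega\to\Omega'$ that maps every geodesic onto a geodesic is a homeomorphism.
\end{lemma}

\begin{proof}
An interior point $y$ of a geodesic $\gamma$ divides it into two subarcs. Their images are subarcs of $f(\gamma)$ that meet only at $f(y)$. Thus $f|_\gamma$ is monotone, and so it is a homeomorphism onto $f(\gamma)$.

Fix $x\in\Omega$ and a small ball $B'$ centred at $f(x)$, and put $K=f^{-1}(B')$. By Lemma~\ref{lem:geodesics}, $K$ contains every geodesic whose endpoints lie in $K$. Let $u_0,\dots,u_n$ be the unit vertices of a regular simplex $\Sigma$ centred at $0$. Following trajectories from $x$, we find for all small $r$ points $x_j=x+ru_j+O(r^2)$ in $K$.

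Define $\Phi:\Sigma\to K$ inductively, starting from $\Phi(u_0)=x_0$. For $w\in\conv\{u_0,\dots,u_{j-1}\}$, let $t\mapsto\Phi((1-t)w+tu_j)$ be the geodesic from $\Phi(w)$ to $x_j$, with constant Euclidean speed. Then $\Phi$ is continuous and $\Phi(w)=x+rw+O(r^2)$. By Brouwer's theorem, $\Phi(\Sigma)$ is a neighbourhood of $x$ when $r$ is small. So $f$ is continuous, and invariance of domain completes the proof.
\end{proof}

\section{Regularity of the map}\label{sec:regularity}

From now on, $f$ satisfies the hypothesis of Theorem~\ref{thm:local}. Then so does $f^{-1}$. Indeed, let $B$ be a small ball whose image lies in a small ball. For $x,y\in B$, Lemma~\ref{lem:geodesics} shows that $f$ maps the geodesic from $x$ to $y$ onto the geodesic from $f(x)$ to $f(y)$.

\begin{lemma}\label{lem:directions}
There are odd bijections $F_x:S^{n-1}\to S^{n-1}$, with $F_x(v)$ continuous in $(x,v)$, such that for $y$ near $x$,
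\begin{equation}\label{eq:chord}
\bigl|[f(y)-f(x)]-F_x(v)\bigr|\le C|f(y)-f(x)|
\end{equation}
for some unit vector $v$ with $|v-[y-x]|\le C|y-x|$.
\end{lemma}

\begin{proof}
Choose a trajectory $\gamma$ with $\gamma(0)=x$ and $\gamma'(0)=v$, and let $F_x(v)$ be the oriented unit tangent of $f\circ\gamma$ at $f(x)$. If $\sigma$ is another choice, the past of $\gamma$ followed by the future of $\sigma$ is a trajectory. Its image is a $C^1$ curve, so $F_x(v)$ does not depend on the choice. The same construction for $f^{-1}$ gives the inverse of $F_x$.

If $(x_j,v_j)\to(x,v)$, a subsequence of the corresponding trajectories converges in $C^1$ on some interval $[0,\varepsilon]$ to a trajectory with initial data $(x,v)$. The images are short geodesics with convergent endpoints, so their initial tangents converge to $F_x(v)$. This proves continuity. For \eqref{eq:chord}, take $v$ to be the initial tangent of the geodesic from $x$ to $y$.
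\end{proof}

\begin{lemma}\label{lem:linear}
There are invertible matrices $M_x$, continuous in $x$, with $F_x(v)=[M_xv]$. Moreover, $f$ is locally H\"older continuous with exponent $3/4$.
\end{lemma}

\begin{proof}
Let $x_j\to x$ and $r_j\to0$, and put
\[
f_j(z)=\frac{f(x_j+r_jz)-f(x_j)}{|f(x_j+r_je_1)-f(x_j)|}.
\]
By Lemma~\ref{lem:directions}, $[f_j(z)-f_j(z')]\to F_x([z-z'])$ uniformly for $z\ne z'$ in bounded sets. The map $F_x$ takes nonparallel vectors to nonparallel vectors, and a triangle is determined by one side and the directions of the other two. Since $f_j(0)=0$ and $f_j(e_1)\to F_x(e_1)$, it follows that $f_j$ converges locally uniformly off the line $\R e_1$. Using also the pairs $\{0,e_2\}$ and $\{e_1,e_2\}$, we obtain locally uniform convergence on $\rn$.

The limit $M$ is continuous and nonconstant, and $M(z)-M(z')$ is a nonnegative multiple of $F_x([z-z'])$. If $M(z)=M(z')$ with $z\ne z'$, then $M$ takes the same value at every point off the line through $z$ and $z'$, which is impossible. So $M$ is injective. It maps parallelograms to parallelograms, whence $M(z+z')=M(z)+M(z')$ for independent $z,z'$. By continuity, $M=M_x$ is linear. The triangle construction determines $M_x$ from $F_x$, and shows that it depends continuously on $x$.

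Let $\omega(x,r)=\sup_{B(x,r)}|f-f(x)|$. Since all the blow-ups above are linear, $\omega(x,r/2)/\omega(x,r)\to1/2$ locally uniformly as $r\to0$. Iteration gives $\omega(x,r)\le Cr^{3/4}$.
\end{proof}

In particular, the maps $F_x$ are Lipschitz, locally uniformly in $x$. So \eqref{eq:chord} becomes
\begin{equation}\label{eq:radial}
\begin{gathered}
f(y)=f(x)+s\,M_x(y-x)+O\bigl(R(R+|y-x|)\bigr),\\
\text{where }R=|f(y)-f(x)|\text{ and }s=s(x,y)>0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:C1}
The map $f$ is a $C^1$ diffeomorphism.
\end{lemma}

\begin{proof}
Fix $x$ and a small $r$, and put $p=x+3re_1$ and $q=x+3re_2$. For $|z|\le1$, let $U(z)=M_p(z-3e_1)$ and $W(z)=M_q(z-3e_2)$. Since $M_p$ and $M_q$ are close to $M_x$, the Gram determinant $Q(z)$ of $U(z),W(z)$ is bounded below on the unit ball. It is a polynomial of degree at most $4$ with bounded coefficients. By \eqref{eq:radial} and Lemma~\ref{lem:linear}, there are scalars $s_1,s_2$, depending on $z$, with
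\[
f(x+rz)=f(p)+s_1U(z)+O(r^{3/2})=f(q)+s_2W(z)+O(r^{3/2}).
\]
Take inner products with $U$ and $W$, and solve for $s_1$ by Cramer's rule. This gives
\[
f(x+rz)=P(z)/Q(z)+O(r^{3/2})\qquad(|z|\le1),
\]
where $P$ is a vector polynomial of degree at most $4$. For any affine map $\ell$, the polynomial $P-\ell Q$ has degree at most $5$. By equivalence of norms on such polynomials,
\[
\sup_{|z|\le1}|D^2(P/Q)|\le C\sup_{|z|\le1}|P/Q-\ell|.
\]
Let $E(x,r)$ be the uniform distance on $B(x,r)$ from $f$ to the affine maps. Taylor's formula now gives
\[
E(x,\theta r)\le C\theta^2E(x,r)+Cr^{3/2}\qquad(0<\theta<1).
\]
Fix $\theta$ with $C\theta^2\le\theta^{7/4}$ and iterate to get $E(x,r)\le Cr^{3/2}$. By Campanato's criterion, $f\in C^{1,1/2}_{\rm loc}$. The same argument applies to $f^{-1}$.
\end{proof}

The next step is an inequality of Korn type for second differences.

\begin{lemma}\label{lem:W22}
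We have $f\in W^{2,2}_{\rm loc}(\Omega)$.
\end{lemma}

\begin{proof}
For a unit vector $e$, write $\Delta_{te}f(x)=f(x+te)+f(x-te)-2f(x)$, and let $\Pi_e$ be the orthogonal projection onto $e^\perp$. Since $Df(x)e$ is parallel to $M_xe$, \eqref{eq:radial} shows that $\Delta_{te}f(x)$ is within $O(t^2)$ of the line spanned by $Df(x)e$.

Fix $x_0$ and $0<\eta<1/2$. Let $u=\chi\,Df(x_0)^{-1}f$, where $\chi$ is a smooth cutoff equal to $1$ near $x_0$ and supported where $\|Df(x_0)^{-1}Df-I\|<\eta$. Since $f$ is locally Lipschitz, $\Delta_{te}u=\chi\,Df(x_0)^{-1}\Delta_{te}f+O(t^2)$. Hence, for small $t$,
\begin{equation}\label{eq:korn}
|\Pi_e\Delta_{te}u|\le2\eta|\Delta_{te}u|+Ct^2\quad\text{on }\rn.
\end{equation}

Let $m(\zeta)=\min\{1,|\zeta|^4\}$. The function $e\mapsto(1-\cos\zeta\cdot e)^2$ on $S^{n-1}$ has both its supremum and its mean comparable to $m(\zeta)$, with constants depending only on $n$. It therefore cannot concentrate near a pair of antipodal points, and
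\[
\int_{S^{n-1}}(1-\cos\zeta\cdot e)^2|\Pi_ez|^2\,de\ge c_nm(\zeta)|z|^2\qquad(z\in\C^n).
\]
Square \eqref{eq:korn}, integrate in $x$ and $e$, and use Plancherel's theorem. We obtain
\[
c_n\int m(t\zeta)|\hat u(\zeta)|^2\,d\zeta\le C_n\eta^2\int m(t\zeta)|\hat u(\zeta)|^2\,d\zeta+Ct^4.
\]
Choose $\eta$ with $C_n\eta^2\le c_n/2$, divide by $t^4$, and let $t\to0$. This gives $u\in W^{2,2}(\rn)$.
\end{proof}

\section{The differential identity}\label{sec:identity}

Let $g=\delta^{-2}|dx|^2$, and let $\bar g$ be the pullback of $\tilde\delta^{-2}|dx|^2$ under $f$. Both metrics are complete, so a curve of finite length in either one is relatively compact in $\Omega$. Define positive definite symmetric matrices by
\[
G=(\delta/\tilde\delta\circ f)^2Df^TDf,\qquad L=(\det G)^{1/(n+1)}G^{-1}.
\]
They are continuous and belong to $W^{1,2}_{\rm loc}$, and
\begin{equation}\label{eq:gbar}
\bar g(v,v)=\frac{v\cdot Gv}{\delta^2}=\frac{v\cdot L^{-1}v}{\delta^2\det L}.
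\end{equation}
The corresponding matrix for $f^{-1}$ is conjugate to $L^{-1}$. We write $p\odot q=pq^T+qp^T$. In identities that hold a.e.\ in $\Omega$, $a$ stands for $\nabla h$. The following is Sinjukov's equation \cite{Sin79} in our setting.

\begin{lemma}\label{lem:identity}
There is a measurable vector field $b$ such that, a.e.\ in $\Omega$,
\begin{equation}\label{eq:key}
\partial_vL=v\odot b-a\odot Lv\qquad(v\in\rn).
\end{equation}
\end{lemma}

\begin{proof}
Fix a unit vector $e$. For a.e.\ $x$, the function $h$ is differentiable at $x$, the function $\log\tilde\delta$ is differentiable at $f(x)$ with some gradient $\tilde a$, and $t\mapsto f(x+te)$ has a second-order expansion at $0$ with second derivative $D^2f(e,e)$. By upper semicontinuity of $\A$, a trajectory with initial data $(x,e)$ satisfies
\[
\gamma(t)=x+te+\tfrac12t^2(-a+(a\cdot e)e)+o(t^2).
\]
Its image has the analogous expansion at $f(x)$ in its own arclength $|Df\,e|t+o(t)$. Compare the components of $f(\gamma(t))-f(x)$ orthogonal to $Df\,e$. We find that
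\[
D^2f(e,e)-Df\,a+|Df\,e|^2\tilde a\quad\text{is parallel to }Df\,e.
\]
At a.e.\ $x$ this holds for a dense set of $e$, and hence for all $e$.

The Christoffel symbols of $g$ are $\Gamma(v,w)=(v\cdot w)a-(a\cdot v)w-(a\cdot w)v$. Those of $\bar g$ are $\bar\Gamma(v,w)=Df^{-1}\bigl(D^2f(v,w)+\tilde\Gamma(Df\,v,Df\,w)\bigr)$, where $\tilde\Gamma$ is formed with $\tilde a$. So the quadratic map $\bar\Gamma(v,v)-\Gamma(v,v)$ is parallel to $v$. It follows that
\[
\bar\Gamma(v,w)-\Gamma(v,w)=(\psi\cdot v)w+(\psi\cdot w)v
\]
for some vector $\psi$. Let $\nabla$ be the connection of $g$. Since $\bar g$ is parallel for $\bar\Gamma$, we get $\nabla_vG=2(\psi\cdot v)G+\psi\odot Gv$. Therefore $\partial_v\log\det G=2(n+1)\psi\cdot v$, and $\nabla_vL=-v\odot L\psi$. Finally,
\begin{equation}\label{eq:covariant}
\nabla_vL=\partial_vL+[av^T-va^T,L]=\partial_vL+a\odot Lv-v\odot La,
\end{equation}
where $[\cdot,\cdot]$ is the commutator. This gives \eqref{eq:key} with $b=La-L\psi$.
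\end{proof}

Write
\[
L=\delta^{-2}T+\varphi I,\qquad\tr T=0.
\]
By \eqref{eq:key}, $v\cdot\partial_v(\delta^2L)v=2\delta^2(b\cdot v)|v|^2$. Hence, a.e.\ in $\Omega$,
\begin{equation}\label{eq:CK}
\text{the cubic form }v\mapsto v\cdot(\partial_vT)v\text{ is divisible by }|v|^2.
\end{equation}
This is the conformal Killing equation. It is a homogeneous linear first-order system with constant coefficients, and $\delta$ no longer appears in it.

If $n=2$, write $v\cdot Tv=\operatorname{Re}(\overline Av^2)$ with $A:\Omega\to\C$. Then \eqref{eq:CK} says that $\partial_{\bar z}A=0$, so $A$ is holomorphic. For $n\ge3$ we use a special case of \cite[Theorems~1.1 and~1.3]{DS11}; see also \cite{Eas05}.

\begin{Thm}[Dairbekov and Sharafutdinov]\label{Thm:B}
A smooth trace-free symmetric solution of \eqref{eq:CK} on a domain in $\rn$, $n\ge3$, is identically zero if it vanishes at some point together with all its derivatives of order at most $12$, or if it vanishes on a nonempty smooth hypersurface.
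\end{Thm}

The Taylor polynomials of a smooth solution are again solutions, so smooth solutions are polynomials of degree at most $12$. By mollification, the same holds for weak solutions. Thus \emph{$T$ is the restriction of a polynomial when $n\ge3$.}

In all dimensions, \eqref{eq:key} gives a.e.
\begin{equation}\label{eq:normal}
w\cdot(\partial_vL)w=-2(a\cdot w)(Lv\cdot w)\qquad(w\perp v).
\end{equation}
Since $T$ is smooth, this shows that $\nabla\varphi$ is locally bounded. So $L$ is locally Lipschitz. Let $0<\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $L$, and let $\tau_1\le\dots\le\tau_n$ be those of $T$. Then $\lambda_i-\lambda_j=(\tau_i-\tau_j)/\delta^2$.

\begin{lemma}\label{lem:eigen}
Suppose that, on an open set, $\lambda$ is a simple eigenvalue of $L$ with unit eigenvector field $e$. Then $e$ is smooth, and $\lambda$ is constant along the integral curves of every smooth vector field orthogonal to $e$. The other eigenvalues are constant along the integral curves of $e$.
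\end{lemma}

\begin{proof}
The field $e$ is smooth because it belongs to a simple eigenvalue of $T$. By \eqref{eq:key}, a.e.\ we have
\[
\partial_v\lambda=e\cdot(\partial_vL)e=2(v\cdot e)(b-\lambda a)\cdot e,\qquad\partial_eL=e\odot(b-\lambda a).
\]
So $\partial_v\lambda=0$ for $v\perp e$, and $\partial_e(\tr L^j-\lambda^j)=0$ for every $j\ge1$. A locally Lipschitz function annihilated a.e.\ by a smooth vector field is constant along all its integral curves, by Fubini's theorem in a flow box and continuity.
\end{proof}

\section{Classification of the maps and the domains}\label{sec:classification}

\subsection{The conformal case}
Equation \eqref{eq:scale} below is the gradient identity of \cite[Section~2]{Pan26} with a scale factor inserted.

\begin{lemma}\label{lem:conformal}
If $T\equiv0$, then $f$ is a quasihyperbolic isometry.
\end{lemma}

\begin{proof}
Here $L=\varphi I$, and $\varphi$ is constant by \eqref{eq:normal}. So $\bar g=c^2g$ for some $c>0$, and $f$ is a conformal $C^1$ map. After a reflection it is holomorphic if $n=2$. It is M\"obius if $n\ge3$, by Liouville's theorem for $C^1$ maps \cite{Har58}.

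With $u=\log\|Df\|$, we have $c\,\tilde\delta\circ f=e^u\delta$. Differentiating and using $|\nabla\delta|=|\nabla\tilde\delta|=1$ a.e., we get
\begin{equation}\label{eq:scale}
|\nabla\delta+\delta\nabla u|=c\quad\text{a.e.}
\end{equation}
Hence $\delta|\nabla u|\ge|c-1|$ everywhere. Suppose that $c\ne1$.

If $n\ge3$, then $f$ is not a similarity, and $|\nabla u|=2/|x-p|$, where $p$ is the pole of $f$. So $2\delta(x)\ge|c-1||x-p|$ in $\Omega$, which forces $\partial\Omega=\{p\}$.

If $n=2$, then $|\nabla u|=|f''/f'|$. So $f'/f''$ is holomorphic and zero-free in $\Omega$, and $|f'/f''|\le\delta/|c-1|$. By Rad\'o's theorem, its extension by zero is entire. It has at most linear growth, and so again $\Omega$ is the complement of a point $p$.

In both cases $f$ is a M\"obius map without poles in $\rn\setminus\{p\}$. Such a map is a similarity, possibly preceded by the inversion about $p$. It is therefore an isometry, contrary to $c\ne1$.
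\end{proof}

\subsection{The planar case}

\begin{lemma}\label{lem:plane}
If $n=2$ and $T\not\equiv0$, then $\Omega$ is a punctured plane.
\end{lemma}

\begin{proof}
Choose $z_0\in\Omega$ with $A(z_0)\ne0$. Let $\zeta=\zeta(x+iy)$ be a holomorphic solution near $0$ of
\begin{equation}\label{eq:ODE}
\zeta''=\tfrac12A'(\zeta),\qquad\zeta(0)=z_0,\quad\zeta'(0)^2=A(z_0).
\end{equation}
Then $(\zeta')^2=A(\zeta)$. Let $S=\{|x|<r,\ |y|<r\}$ be the largest such square on which $\zeta$ extends holomorphically with values in $\Omega$. Suppose that $r<\infty$.

Off the discrete set where $\zeta'=0$, the vectors $\zeta'$ and $i\zeta'$ are eigenvectors of $L$ for $\lambda_2$ and $\lambda_1$, respectively. By Lemma~\ref{lem:eigen}, $\lambda_2\circ\zeta=X(x)$ and $\lambda_1\circ\zeta=Y(y)$ on $S$, for some functions $X$ and $Y$. Since $\lambda_2-\lambda_1=2|A|/\delta^2$, \eqref{eq:gbar} gives
\[
\zeta^*g=\tfrac12(X-Y)(dx^2+dy^2),\qquad
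\bar g(\zeta',\zeta')=\frac{X-Y}{2X^2Y}\le\frac1{2Y^2}.
\]
On the real axis, $Y=Y(0)$ is constant. So the curve $\zeta|_{(-r,r)}$ has finite $\bar g$-length and is relatively compact in $\Omega$. Hence $X$ is bounded on $(-r,r)$. But then $\zeta(S)$ has finite $g$-diameter, so it too is relatively compact in $\Omega$, and $\zeta'$ is bounded.

The equation in \eqref{eq:ODE} can now be solved on discs of a fixed radius about all points of $S$. This extends $\zeta$ to a larger square, a contradiction. So $\zeta:\C\to\Omega$ is entire and nonconstant, and Picard's theorem gives the claim.
\end{proof}

\subsection{Dimensions \texorpdfstring{$n\ge3$}{n>=3}}
For smooth metrics the next lemma is contained in \cite{MT98,Mat05}. Here a geodesic may run inside the nondifferentiability set of $\delta$, where \eqref{eq:key} says nothing.

\begin{lemma}\label{lem:conservation}
Let $n\ge3$. Along every trajectory $\gamma$, the eigenvalues of the quadratic form $w\mapsto w\cdot Lw$ on $(\gamma')^\perp$ are constant. Consequently,
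\begin{equation}\label{eq:gap}
\tau_{n-1}-\tau_1\le C\delta^2\quad\text{throughout }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Fix a unit vector $v$. By \eqref{eq:normal}, for a.e.\ $x$ and $a=\nabla h(x)$, the quadratic form
\begin{equation}\label{eq:form}
w\mapsto\delta^{-2}\,w\cdot\bigl(\partial_vT-2(a\cdot v)T\bigr)w+2(a\cdot w)(Lv\cdot w)
\end{equation}
is a multiple of $|w|^2$ on $v^\perp$. This form is continuous in $(x,a)$ and affine in $a$. Each vector $(x-\xi)/\delta(x)^2$ in the definition of $\A(x)$ is a limit of gradients $\nabla h(x_j)$, with $x_j\to x$ avoiding any given null set. To see this, choose the $x_j$ close to the open segment from $x$ to $\xi$. So \eqref{eq:form} is a multiple of $|w|^2$ on $v^\perp$ for \emph{all} $x\in\Omega$ and $a\in\A(x)$.

Now let $v=\gamma'$, and let $a=a(t)$ be as in \eqref{eq:geodesic}. For a.e.\ $t$, \eqref{eq:chain} shows that
\[
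q(w)=w\cdot(L\circ\gamma)'w+2(a\cdot w)(Lv\cdot w)
\]
differs from \eqref{eq:form} by $(\varphi\circ\gamma)'|w|^2$. So $q$ is a multiple of $|w|^2$ on $v^\perp$.

On the other hand, mollify \eqref{eq:normal}, restrict it to $\gamma$, and let $a_1$ be a weak$^*$ limit point of $\nabla h_\varepsilon\circ\gamma$. For a.e.\ $t$ we obtain $w\cdot(L\circ\gamma)'w=-2(a_1\cdot w)(Lv\cdot w)$ on $v^\perp$. Thus $q(w)=2((a-a_1)\cdot w)(Lv\cdot w)$ there. Since $\dim v^\perp\ge2$, this product vanishes at some $w\ne0$. Therefore $q=0$ on $v^\perp$.

By \eqref{eq:geodesic}, the equation $w'=(a\cdot w)v$ transports $v^\perp$ isometrically along $\gamma$. Its solutions in $v^\perp$ satisfy $(w\cdot Lw)'=q(w)=0$. This proves the first claim.

By Cauchy's interlacing theorem, the largest of the constant eigenvalues lies between $\lambda_{n-1}$ and $\lambda_n$ at every point of $\gamma$. Joining a fixed point $x_0$ to $x$ by a geodesic gives $\lambda_{n-1}(x)\le\lambda_n(x_0)$. Since $\lambda_1>0$, \eqref{eq:gap} follows.
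\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $n\ge3$ and $T\not\equiv0$. Then $\Omega$ is dense in $\rn$, and for every $\xi\in\partial\Omega$ the polynomial $x\mapsto T(\xi+x)$ is homogeneous of degree $2$.
\end{lemma}

\begin{proof}
\emph{Step 1: $T(\xi)=0$.} Suppose not. By \eqref{eq:gap}, $\tau_1=\tau_{n-1}<\tau_n$ at $\xi$. On a ball $U$ about $\xi$ we thus have $\tau_n-\tau_{n-1}\ge c>0$. Shrinking $U$, choose a smooth orthonormal frame $V_1,\dots,V_n$ on $U$ with $TV_n=\tau_nV_n$. On $U\cap\Omega$ we have $\lambda_n\ge c\delta^{-2}$.

Consider an integral curve of $\pm V_j$ in $U$ that starts in $\Omega$. If $j<n$, then $\lambda_n$ is constant along it by Lemma~\ref{lem:eigen}, so it cannot reach $\partial\Omega$. If $j=n$, then $\lambda_1,\dots,\lambda_{n-1}$ are constant along it, and \eqref{eq:gbar} gives
\[
\bar g(V_n,V_n)=\frac1{\delta^2\lambda_n^2\,\lambda_1\cdots\lambda_{n-1}}\le C\delta^2.
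\]
By completeness of $\bar g$, this curve cannot reach $\partial\Omega$ in finite time either. But by the inverse function theorem, every point near $\xi$ is joined to $\xi$ by a chain of $n$ such integral curves. Hence $\xi\in\Omega$, a contradiction.

\emph{Step 2: $\Omega$ is dense.} The algebraic set $N=\{T=0\}$ is a finite union of smooth submanifolds. By Theorem~\ref{Thm:B}, they all have codimension at least $2$. So $\rn\setminus N$ is connected and dense. It meets $\Omega$ and, by Step~1, it misses $\partial\Omega$. It is therefore contained in $\Omega$.

\emph{Step 3: $DT(\xi)=0$.} By density and \eqref{eq:gap}, $\tau_{n-1}-\tau_1\le C|x-\xi|^2$ on $\rn$. So for every $v$, the lowest $n-1$ eigenvalues of $\partial_vT(\xi)$ coincide. Replacing $v$ by $-v$ shows that the highest $n-1$ eigenvalues coincide too. Since $n\ge3$ and the trace is zero, $\partial_vT(\xi)=0$.

\emph{Step 4: the point at infinity.} Translate so that $0\in\partial\Omega$, and let $J(y)=y/|y|^2$ and $R_y=I-2[y][y]^T$. On the dense domain $J(\Omega)$, we have $J^*g=\delta_*^{-2}|dy|^2$, where
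\[
\delta_*(y)=|y|^2\delta(J(y))\le|y|.
\]
In these coordinates $L$ becomes $R_yL(J(y))R_y$. Its trace-free part is $\delta_*^{-2}T_*$, where
\[
T_*(y)=|y|^4R_yT(J(y))R_y.
\]
By the conformal invariance of \eqref{eq:CK}, $T_*$ solves the same equation, so it is a polynomial. The function $\delta_*$ tends to zero at every point of $\partial J(\Omega)$, including $0$. Lemma~\ref{lem:eigen}, the inequality \eqref{eq:gap} and the completeness of $\bar g$ all carry over to the new coordinates. Steps~1 and~3 therefore apply to $T_*$ at $0$ and give $T_*(y)=O(|y|^2)$. This means that $T(x)=O(|x|^2)$ as $x\to\infty$. So $\deg T\le2$, and Steps~1 and~3 finish the proof.
\end{proof}

\begin{lemma}\label{lem:space}
Let $n\ge3$ and $T\not\equiv0$. Then, up to similarities, $\Omega=\rn\setminus\{0\}$ and $f(x)=|x|^{\alpha-1}x$ with $\alpha\ne0$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$, let $\xi$ be a nearest boundary point, and put $\nu=[x-\xi]$. On the segment $\xi+t\nu$, $0<t<\delta(x)$, we have $\delta=t$ and $\nabla h=\nu/t$, so this segment is a trajectory. By Lemma~\ref{lem:quadratic}, $\delta^{-2}T$ is constant on it. By Lemma~\ref{lem:conservation}, so is $\varphi$.

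At a.e.\ $x$, we thus have $\partial_\nu L=0$ and $a=\nu/\delta$. Then \eqref{eq:key} reads $\nu\odot(b-La)=0$, so $b=La$. By \eqref{eq:covariant}, $\nabla_vL=0$ and $\partial_vL$ is a commutator with $L$. Hence the eigenvalues of $L$ are constant, and $\|T\|=c\delta^2$ on $\Omega$ for some $c>0$.

By Lemma~\ref{lem:quadratic}, $Z=\{DT=0\}$ is an affine subspace that contains $\partial\Omega$, and $T$ vanishes on it. So $Z$ misses $\Omega$. Since $\Omega$ is dense, $\Omega=\rn\setminus Z$, and connectedness gives $d:=\dim Z\le n-2$. The same reasoning applies to $f^{-1}$. As $\Omega$ and $\Omega'$ are homeomorphic, $\Omega'$ is also the complement of a $d$-dimensional affine subspace.

In cylindrical coordinates, both quasihyperbolic metrics are the product $g_H+g_S$ on $H^{d+1}\times S^{n-d-1}$. Here $H^{d+1}$ is hyperbolic space and $H^1=\R$. The tensor $L$ is now smooth and parallel, so it commutes with the curvature operators. These span the infinitesimal rotations of each factor of dimension at least $2$, and there is such a factor because $n\ge3$. So $L$ preserves both factors and is a constant multiple of the identity on each. Thus
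\[
\bar g=\alpha^2g_H+\beta^2g_S,\qquad\alpha,\beta>0,
\]
and $\alpha\ne\beta$ because $T\not\equiv0$.

By the Myers--Steenrod theorem, $f$ is a smooth isometry from this metric to $g_H+g_S$. Compare the largest sectional curvatures if $n-d-1\ge2$, and the lengths of the shortest noncontractible loops if $n-d-1=1$. In either case $\beta=1$. If $d\ge1$, the smallest sectional curvatures give $\alpha=1$ as well, which is excluded. Hence $d=0$. The isometries of $\R\times S^{n-1}$ are products of isometries of the factors, so
\[
f(s,\omega)=(\pm\alpha s+s_0,Q\omega),\qquad Q\in O(n).\qedhere
\]
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If $f$ is not an isometry, then $T\not\equiv0$ by Lemma~\ref{lem:conformal}. For $n\ge3$, Lemma~\ref{lem:space} gives the result.

For $n=2$, Lemma~\ref{lem:plane} applies to $f$ and to $f^{-1}$, so we may assume that $\Omega=\Omega'=\C\setminus\{0\}$. The lift of $f$ under $\exp$ is a homeomorphism of $\C$ that preserves straight lines, and so it is real affine. It conjugates translation by $2\pi i$ to translation by $\pm2\pi i$. Up to similarities, it is therefore $s+it\mapsto(\alpha+i\beta)s+it$ with $\alpha\ne0$.
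\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:continuity}, $f$ is a homeomorphism, so Theorem~\ref{thm:local} applies. If $f$ is an isometry, Theorem~\ref{Thm:A} gives one of (1)--(3). Otherwise $f$ is a power map of a punctured space.

In the planar case, the segment $[1,e^s]$ is a geodesic, and along its image the argument changes by $\beta s$. Along a geodesic the argument changes by at most $\pi$. Letting $s\to\infty$ gives $\beta=0$, and we are in case (4). The converse follows from Theorem~\ref{Thm:A} and Example~\ref{ex:radial}.
\end{proof}

\section{Consequences and examples}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:domain}]
The first claim follows from Theorem~\ref{Thm:A} in cases (1)--(3), and it is clear in case (4). In cases (2)--(4), $\Omega$ is invariant under similarities of arbitrarily large ratio, so $\sup\delta_\Omega=\infty$.
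\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:metric}]
(1) Call a set a \emph{chain} from $x$ to $z$ if its points are between $x$ and $z$ and if, of any two of them, one is between $x$ and the other. The function $k_\Omega(x,\cdot)$ embeds a chain isometrically in $[0,k_\Omega(x,z)]$. So every geodesic from $x$ to $z$ is a maximal chain. Conversely, a maximal chain contains $x$ and $z$ and is compact. It has no gap, since a gap could be filled by a geodesic. Thus geodesics are exactly the maximal chains, and $f$ preserves these.

(2) The point $y$ is between $x$ and $z$ exactly when the open quasihyperbolic balls about $x$ and $z$, of radii $k_\Omega(x,y)$ and $k_\Omega(z,y)$, are disjoint. By hypothesis, $f$ maps these balls onto the corresponding balls for $f(x),f(y),f(z)$. So part (1) applies. It remains to exclude case (4). If $\omega$ and $\omega'$ are at spherical distance $1$, then $(1,\omega)$ and $(0,\omega')$ are equidistant from $(0,\omega)$. Their images under the radial power map are at distances $|\alpha|\ne1$ and $1$ from $(0,\omega)$, which contradicts the hypothesis.
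\end{proof}

\begin{example}
Surjectivity cannot be omitted from Theorem~\ref{thm:main}. The quasihyperbolic metric of a half-space is the hyperbolic metric, whose geodesics are straight segments in the Klein ball model. In that model, $x\mapsto x/2$ is an injective smooth self-map that carries every geodesic onto a geodesic. It is not conformal for the hyperbolic metric. For the same reason, the theorem has no purely local version.
\end{example}

\begin{example}
The additional maps of Theorem~\ref{thm:local} do occur. For $\alpha\ne0$ and $\beta\ne0$, the map $z\mapsto|z|^{\alpha-1+i\beta}z$ is affine in logarithmic coordinates. It therefore preserves the local geodesics of $\C\setminus\{0\}$, although it does not preserve the minimizing ones.
\end{example}

\begin{thebibliography}{DLN25}

\bibitem[Bri65]{Bri65} F.~Brickell, \emph{On the differentiability of affine and projective transformations}, Proc. Amer. Math. Soc. \textbf{16} (1965), 567--574.

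\bibitem[DS11]{DS11} N.~S. Dairbekov and V.~A. Sharafutdinov, \emph{On conformal Killing symmetric tensor fields on Riemannian manifolds}, Siberian Adv. Math. \textbf{21} (2011), 1--41; arXiv:1103.3637.

\bibitem[DLN25]{DLN25} R.~Dickmann, P.~Lideros, and A.~Narayanan, \emph{Geodesic-preserving bijections of the Thurston geometries}, arXiv:2510.25585.

\bibitem[Eas05]{Eas05} M.~Eastwood, \emph{Higher symmetries of the Laplacian}, Ann. of Math. (2) \textbf{161} (2005), 1645--1665.

\bibitem[GP76]{GP76} F.~W. Gehring and B.~P. Palka, \emph{Quasiconformally homogeneous domains}, J. Anal. Math. \textbf{30} (1976), 172--199.

\bibitem[Har58]{Har58} P.~Hartman, \emph{On isometries and on a theorem of Liouville}, Math. Z. \textbf{69} (1958), 202--210.

\bibitem[H07]{H07} P.~H\"ast\"o, \emph{Isometries of the quasihyperbolic metric}, Pacific J. Math. \textbf{230} (2007), 315--326.

\bibitem[IP26]{IP26} T.~Ikonen and A.~Pandey, \emph{Quasihyperbolic domains are $\mathrm{CAT}(2)$}, arXiv:2609.24610.

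\bibitem[Jef00]{Jef00} J.~Jeffers, \emph{Lost theorems of geometry}, Amer. Math. Monthly \textbf{107} (2000), 800--812.

\bibitem[KM09]{KM09} V.~Kiosak and V.~S. Matveev, \emph{Complete Einstein metrics are geodesically rigid}, Comm. Math. Phys. \textbf{289} (2009), 383--400.

\bibitem[Mar85]{Mar85} G.~J. Martin, \emph{Quasiconformal and bi-Lipschitz homeomorphisms, uniform domains and the quasihyperbolic metric}, Trans. Amer. Math. Soc. \textbf{292} (1985), 169--191.

\bibitem[MO86]{MO86} G.~J. Martin and B.~G. Osgood, \emph{The quasihyperbolic metric and associated estimates on the hyperbolic metric}, J. Anal. Math. \textbf{47} (1986), 37--53.

\bibitem[Mat05]{Mat05} V.~S. Matveev, \emph{The eigenvalues of the Sinyukov mapping for geodesically equivalent metrics are globally ordered}, Mat. Zametki \textbf{77} (2005), 412--423.

\bibitem[Mat07]{Mat07} V.~S. Matveev, \emph{Proof of the projective Lichnerowicz--Obata conjecture}, J. Differential Geom. \textbf{75} (2007), 459--502.

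\bibitem[MT98]{MT98} V.~S. Matveev and P.~I. Topalov, \emph{Geodesical equivalence and the Liouville integration of the geodesic flows}, Regul. Chaotic Dyn. \textbf{3} (1998), no.~2, 30--45.

\bibitem[Pan26]{Pan26} A.~Pandey, \emph{A complete classification of isometries of quasihyperbolic domains}, arXiv:2611.24282.

\bibitem[R19]{R19} A.~Richard, \emph{Quasihyperbolic distance, pointed Gromov--Hausdorff distance, and bounded uniform convergence}, Ph.D. thesis, University of Cincinnati, 2019.

\bibitem[Sin79]{Sin79} N.~S. Sinjukov, \emph{Geodesic mappings of Riemannian spaces} (in Russian), Nauka, Moscow, 1979.

\bibitem[Vai09]{Vai09} J.~V\"ais\"al\"a, \emph{Quasihyperbolic geometry of planar domains}, Ann. Acad. Sci. Fenn. Math. \textbf{34} (2009), 447--473.

\end{thebibliography}
\end{document}
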